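\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Vwc}{V^{\mathrm{wc}}}
\newcommand{\up}[1]{\lceil #1\rceil}

\title{Optimal Prior-free Data Acquisition without Random Arrivals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An analyst with an expected budget $B$ buys data from $n$ strategic individuals in order to estimate their mean without bias. Costs are private, lie in $[0,1]$, and may be correlated with the data. Chen and Zheng showed that if the individuals arrive in random order, an analyst with no prior can come within a constant factor of the optimal survey for known costs, where both are evaluated under the worst-case cost-data correlation. We determine what is possible when the random order, the worst-case evaluation, or both are dropped.
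\begin{description}
\item[Arbitrary arrivals:] We give a truthful prior-free mechanism with competitive ratio $1+O(\log^{3/2}n/\sqrt B)$ for every arrival order, whenever the total cost is at least $2B$ and $B=\Omega(\log^3n)$. The rate is optimal up to the logarithmic factor. The result rests on a structural fact: the optimal variance is a concave function of the cost distribution.
\item[Actual correlation:] Answering a question of Chen and Zheng, we give a mechanism that learns the correlation while it buys. For every joint distribution of cost and data, it asymptotically matches the best truthful mechanism and unbiased estimator designed for that distribution. If arrivals are arbitrary and the benchmark also knows the actual correlation, the best competitive ratio is $\Theta(\log B)$.
\end{description}
\end{abstract}

\section{Introduction}

We consider an analyst who wants to know the average of some quantity over a population and has to pay people for their records. Each person has a private cost of supplying a record, and this cost may be related to what the record says. To avoid bias, the analyst must sometimes buy from expensive people. To be truthful, she must then overpay the cheap ones. How to spread a budget over prices depends on the costs in the population, which she does not know in advance.

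Roth and Schoenebeck~\cite{RS} and Chen et al.~\cite{CILSZ} solved this problem for a known cost distribution. Chen and Zheng~\cite{CZ} removed the prior. Their online mechanism has variance at most about $16$ times the known-cost optimum, plus additive terms, and they obtain a factor $8\sqrt{10}$ for confidence intervals. To our knowledge these are the best published prior-free guarantees.

Two restrictions remain. The first is that people arrive in uniformly random order. This is doubtful in a survey, where eager participants tend to come first and reluctant ones last. It also looks indispensable, since under a budget constraint an adversarial order usually rules out competing with the best fixed policy~\cite{MTY,ISSS}. The second is that performance is measured under the worst correlation between cost and data. Chen and Zheng ask whether the analyst can use reported costs to predict the data she does not buy, and whether she can be optimal for the correlation that is actually present. We show that either restriction can be removed at no asymptotic cost, and we find the price of removing both.

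\subsection{Summary of Our Results and Techniques}

We address two questions:
\begin{enumerate}
\item How much does a prior-free analyst lose if an adversary chooses the costs and their order?
\item Can she do as well as an analyst who knows the joint distribution of cost and data?
\end{enumerate}
Money is measured in units of the largest possible cost. The answer to the first question is that she loses almost nothing.

\begin{theorem}[Informal]
For every arrival order, a truthful, individually rational and budget feasible mechanism attains the worst-case variance of the optimal known-cost survey up to a factor $1+\widetilde O(B^{-1/2})$, provided that the budget covers at most half of the total cost. No mechanism achieves $1+o(B^{-1/2})$.
\end{theorem}

A variant handles confidence intervals, again with leading constant one. The difficulty is that the right exchange rate $\lambda$ between money and variance depends on people who have not yet arrived. We show that the analyst does not need to know it. The optimal variance can be divided among the individuals, as a charge $g(c)$ for a person of cost $c$, so that \emph{for every} $\lambda$ some truthful survey keeps variance plus $\lambda$ times overspending below $g(c)$ at every cost $c$. This implies that the optimal variance is concave in the cost distribution. It also splits the online problem in two: learning $g$ is an online linear problem with no budget, and $\lambda$ is left free to control spending.

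\begin{theorem}[Informal]
In random order, a prior-free mechanism competes, with leading constant one, with the best combination of a survey and a predictor of data from cost, taken from any given finite class. For i.i.d.\ individuals, it asymptotically attains the smallest variance of any truthful mechanism with any unbiased estimator, for every joint distribution.
\end{theorem}

No smoothness or regularity is assumed. If the order turns out to be adversarial, the same mechanism still matches the worst-case benchmark.

\begin{theorem}[Informal]
In arbitrary order, the optimal competitive ratio against the benchmark that knows the actual correlation is $\Theta(\log B)$.
\end{theorem}

The optimal ratios, up to lower-order additive terms, are therefore as follows.
\begin{center}
\begin{tabular}{l|cc}
 & random order & arbitrary order\\\hline
worst-case correlation & $1+o(1)$ \ (was $16$ in \cite{CZ}) & $1+o(1)$\\
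actual correlation & $1+o(1)$ & $\Theta(\log B)$
\end{tabular}
\end{center}

\subsection{Other Related Work}

Abernethy et al.~\cite{ACHW} buy data for learning problems with posted prices and allow adversarial costs. Their bounds hold up to constants, and their data-dependent bounds need an advance estimate of a difficulty parameter. Liao et al.~\cite{Liao} study bias and variance when participation leaks private information.

A second line of work concerns online learning with long-term constraints. Mannor, Tsitsiklis and Yu~\cite{MTY} showed that the constrained optimum in hindsight is in general unattainable, while its convex hull is attainable. The principle that concavity of a loss benchmark permits no regret is thus theirs. What we add is that truthful surveys have this property, together with a mechanism that exploits it at a nearly optimal rate. Logarithmic ratios are known for adversarial bandits with knapsacks~\cite{ISSS}. We also borrow standard tools: pacing a budget with a multiplier~\cite{AD,BG}, controlling regret on intervals so that the multiplier may move~\cite{CCK}, and entropic regularization with coordinate-wise rates and a correction term~\cite{CLW}.

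A third line studies sampling without incentives. Our estimator is the augmented inverse probability weighted estimator~\cite{RRZ}, which is also used in active inference~\cite{ZC}. Adaptive Neyman allocation~\cite{DGH} learns sampling probabilities online. Our basic lower bound is a sequential form of the Godambe--Joshi bound~\cite{GJ}, and Li and Simchi-Levi~\cite{LS} similarly reduce adaptive designs to their average propensities. Aronow and Lopatto~\cite{AL} show that centering at the midpoint is minimax for bounded data. In these works sampling probabilities need not be monotone, and there are no information rents.

\subsection{Organization of the Paper}

Sections~\ref{sec:model} and~\ref{sec:prelim} give the model and the benchmarks. Section~\ref{sec:known} presents the structure of the known-cost optimum. Section~\ref{sec:online} develops the online mechanisms and the matching lower bounds, and Section~\ref{sec:disc} concludes. Longer proofs are in the appendices.

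\section{Model}\label{sec:model}

There are $n\ge2$ individuals. The $t$-th to arrive has a private cost $c_t\in[0,1]$ and data $z_t\in[0,1]$. The analyst knows $n$ and her budget $B=nb$. We take $b\le1$, since otherwise she can buy everything. Her target is $\bar z=\frac1n\sum_tz_t$.

Before round $t$ she chooses an allocation rule $A_t$ and a payment rule $P_t$, using past reports, past purchases and her own randomness. On report $c$ she buys with probability $A_t(c)$ and pays $P_t(c)$ if she buys. Data cannot be falsified. We write $\chi_t$ for the indicator of a purchase. After round $n$ she outputs an estimate $T$. As in~\cite{CZ}, we require:
\begin{description}
\item[Truthfulness and individual rationality:] The report $\widehat c=c$ maximizes $A_t(\widehat c)(P_t(\widehat c)-c)$, and the maximum is non-negative.
\item[Unbiasedness:] $\E T=\bar z$ for every fixed sequence of costs and data.
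\item[Budget feasibility:] The expected total payment is at most $B$ for every fixed sequence.
\end{description}
A mechanism with the first two properties is \emph{admissible}. Our budget requirement is stronger than that of~\cite{CZ}, which averages over orders.

We write $\Var(T)=\E(T-\bar z)^2$. In \emph{arbitrary order} the sequence is fixed and the expectation is over the mechanism's randomness. In \emph{random order} it is also over a uniform permutation of a fixed population. Constants in $O(\cdot)$ are absolute.

\section{Preliminaries}\label{sec:prelim}

\subsection{Truthful Survey Mechanisms}

A \emph{rule} is a non-increasing integrable function $A:[0,\infty)\to[0,1]$. Functions on $[0,1]$ are extended by zero. Let
\[
\pi_A(c)=cA(c)+\int_c^\infty A(u)\,du .
\]
By Myerson's lemma~\cite{Myerson}, a rule with payments $P=\pi_A/A$ is truthful and individually rational. Conversely, every truthful and individually rational survey has a non-increasing allocation $A$ and pays at least $\pi_A(c)$ in expectation. We always use these minimal payments. The function $\pi_A$ is linear and monotone in $A$ and non-increasing in $c$. The constant rule $a$ on $[0,1]$ has $\pi_A=a$ there.

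Given an integer $N$, let $\up c$ be the smallest multiple of $1/N$ that is at least $c$. A \emph{grid rule} is a rule on $[0,1]$ with $A(c)=A(\up c)$. It satisfies $\pi_A(c)=\pi_A(\up c)$.

\subsection{Formulating the Benchmarks}

Let $r(a)=1/a-1$, with the convention $0\cdot\infty=0$. Given positive rules $A_t$ and predictors $h_t:[0,1]\to[0,1]$ chosen before round $t$, we use the estimator
\begin{equation}\label{eq:est}
T=\frac1n\sum_{t}\Big(h_t(c_t)+\frac{\chi_t\,(z_t-h_t(c_t))}{A_t(c_t)}\Big).
\end{equation}
Its errors are martingale differences. Hence it is unbiased, and
\begin{equation}\label{eq:var}
\Var(T)=\frac1{n^2}\,\E\sum_tv_t,\qquad v_t=(z_t-h_t(c_t))^2\,r(A_t(c_t)).
\end{equation}

\paragraph{Worst-case correlation.} For a cost distribution $F$ and $\beta>0$, define
\[
W(F,\beta)=\inf\{\E_F\,r(A(c)) : A\text{ is a rule},\ \E_F\,\pi_A(c)\le\beta\}.
\]
When $F$ is the empirical distribution of $c_1,\dots,c_n$, our first benchmark is $\Vwc(B)=W(F,B/n)/(4n)$. This is the worst-case variance of the best single survey for known costs, with $h\equiv\frac12$. The benchmark of~\cite{CZ} is at least as large, because it uses $h\equiv0$ and adds a fictitious person of cost $1$. The factor $4$ comes only from centering, and it plays no part in our competitive ratios.

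\paragraph{Actual correlation.} For a class $H$ of predictors, our second benchmark is
\[
V_H(B)=\inf\Big\{\frac1{n^2}\sum_t(z_t-h(c_t))^2r(A(c_t)) : h\in H,\ A\text{ is a grid rule},\ \sum_t\pi_A(c_t)\le B\Big\}.
\]
It knows all costs and all data. If costs are multiples of $1/N$, the restriction to grid rules loses nothing. Our bounds depend on $N$ only through $\ln N$. Replacing $A$ by $\theta A$ shows that both benchmarks satisfy
\begin{equation}\label{eq:scale}
V(\theta B)\le\big(V(B)+(1-\theta)/n\big)/\theta\qquad(0<\theta\le1).
\end{equation}

\subsection{A Lower Bound for All Unbiased Estimators}

The next lemma, proved in Appendix~\ref{app:lower}, covers adaptive mechanisms and nonlinear estimators.

\begin{lemma}\label{lem:gj}
Suppose the pairs $(c_t,z_t)$ are independent, and let $\sigma_t^2(c)=\Var(z_t\mid c_t=c)$. For an admissible mechanism, let $\bar A_t(c)=\E A_t(c)$, averaged over the history. Then
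\[
\E(T-\bar z)^2\ge\frac1{n^2}\sum_t\E\big[\sigma_t^2(c_t)\,r(\bar A_t(c_t))\big],
\]
and the expected payment in round $t$ is at least $\E\,\pi_{\bar A_t}(c_t)$.
\end{lemma}

\section{Optimal Variance with Known Costs}\label{sec:known}

The rule that attains $W(F,\beta)$ is known~\cite{CILSZ,CZ}. It is inversely proportional to the square root of the ironed virtual cost, capped at $1$. We need to understand how the optimal \emph{value} depends on $F$.

\begin{theorem}\label{thm:cert}
Let $F$ have finite support in $[0,\infty)$ with largest point $p$, and let $\beta>0$. There is a non-decreasing function $g:[0,p]\to[0,\infty)$ with the following properties.
\begin{enumerate}
\item $\E_F\,g=W(F,\beta)$ and $\E_F\,g^2\le4p\,(1+W(F,\beta))/\beta$.
\item For every $\lambda>0$ there is a rule $A_\lambda$ such that
\begin{equation}\label{eq:cert}
r(A_\lambda(c))+\lambda\big(\pi_{A_\lambda}(c)-\beta\big)\le g(c)\qquad\text{for all }c\in[0,p].
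\end{equation}
This rule is a left-continuous step function that vanishes beyond $p$ and jumps only at support points of $F$.
\end{enumerate}
\end{theorem}

We call $g$ a \emph{certificate} for $(F,\beta)$. Lagrangian duality supplies such a function for one value of $\lambda$, the optimal multiplier. The content of the theorem is that the same function serves every $\lambda$.

The proof is in Appendix~\ref{app:cert}. We solve \eqref{eq:cert} with equality, from the highest cost downwards. Each step is a quadratic equation. An invariant, expressed through the virtual spending on the cheaper part of the population, ensures that the equation always has a root and that the roots form a valid rule.

\begin{corollary}\label{cor:concave}
On finitely supported distributions:
\begin{enumerate}
\item $W(F,\beta)$ is concave in $F$. In particular, $W(F,\beta)\ge\E_Fc/\beta-1$.
\item If $F$ and $F'$ are the empirical distributions of $(c_t)$ and $(c_t')$, and $c_t'\le c_t+\eta$ for all $t$ with $\eta\ge0$, then $W(F',\beta+\eta)\le W(F,\beta)$.
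\end{enumerate}
\end{corollary}

\begin{proof}
The program defining $W$ is convex and strictly feasible. Hence
\[
W(F',\beta)=\sup_{\lambda>0}\inf_A\E_{F'}[r(A)+\lambda(\pi_A-\beta)].
\]
By \eqref{eq:cert}, $W(F',\beta)\le\E_{F'}g$ for every $F'$ on $[0,p]$, with equality at $F'=F$. Applying this to the components of a mixture $F$ gives concavity. A point mass at $c$ has value $\max\{0,c/\beta-1\}$, which gives the lower bound.

For the second part, let $F^\eta$ be $F$ shifted by $\eta$. Shifting a rule by $\eta$ raises each payment by at most $\eta$, so $W(F^\eta,\beta+\eta)\le W(F,\beta)$. If $g$ is a certificate for $(F^\eta,\beta+\eta)$, then $W(F',\beta+\eta)\le\E_{F'}g\le\E_{F^\eta}g$, because $g$ is non-decreasing.
\end{proof}

\section{Online Mechanisms}\label{sec:online}

Throughout this section, $s_t=\pi_{A_t}(c_t)$ is the expected payment in round $t$ given the past.

\subsection{Worst-case Correlation in Arbitrary Order}

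Our first mechanism learns a certificate instead of a rule. Set
\[
N=n,\qquad\eps=\sqrt{(\ln n)/B},\qquad\beta=(1-5\eps)b,\qquad\Lambda=\{\eps(1+\eps)^j: j\in\mathbb Z,\ |j|\le5n\}.
\]
We represent a function $g$ on the grid by its increments, $g(i/n)=w_0+\dots+w_i$, and put $g(c)=g(\up c)$. Let $G$ be the set of $g$ such that all $w_i\ge n^{-2}$ and, for each $\lambda\in\Lambda$, some grid rule satisfies \eqref{eq:cert} on $[0,1]$. This set is non-empty, closed and convex. With $\nu_{t,i}=|\{u\le t:\up{c_u}\ge i/n\}|$, define
\[
\Psi_t(g)=\sum_{i=0}^nw_i\Big(\nu_{t,i}+2\sqrt{1+\nu_{t,i}}\,\ln(en^2w_i)\Big).
\]

\paragraph{Mechanism 1.} Start with $\Phi_0=1$. In round $t$:
\begin{enumerate}
\item Let $g_t$ minimize $\Psi_{t-1}$ over $G$. Let $\lambda_t$ be the largest element of $\Lambda$ that is at most $\eps\Phi_{t-1}$.
\item Use a grid rule $A_t$ that satisfies \eqref{eq:cert} for $g_t$ and $\lambda_t$.
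\item Set $\Phi_t=\Phi_{t-1}+\lambda_t(s_t-\beta)$.
\end{enumerate}
Output \eqref{eq:est} with $h_t\equiv\frac12$. Each round solves a convex program with $O(n^2)$ variables.

\begin{theorem}\label{thm:main}
There is a constant $C$ such that the following holds whenever $C\ln^3n\le B\le n$. Let $\delta=(\ln n)^{3/2}/\sqrt B$. For every cost sequence, with empirical distribution $F$, Mechanism 1 satisfies
\[
\sum_ts_t\le B\qquad\text{and}\qquad\sum_tr(A_t(c_t))\le nW(F,b)+O(\delta)\,n\,(1+W(F,b)).
\]
It is therefore admissible and budget feasible, and for all data and every order,
\[
\Var(T)\le\Vwc(B)+O(\delta)\big(\Vwc(B)+1/n\big).
\]
If $\sum_tc_t\ge2B$, then $\Var(T)\le(1+O(\delta))\Vwc(B)$.
\end{theorem}

\begin{theorem}\label{thm:rate}
Let $4\le B\le n/4$. For every admissible, budget feasible mechanism there is a sequence with $\sum_tc_t\ge2B$ on which $\Var(T)\ge\big(1+\frac1{10\sqrt B}\big)\Vwc(B)$.
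\end{theorem}

The proofs are in Appendices~\ref{app:main} and~\ref{app:lower}.

\subsection{Confidence Interval}

The confidence interval benchmark of~\cite{CZ} may ignore a person of cost $c$ with probability $U(c)$, and it widens the interval to cover the resulting bias. For error probability $\gamma$, put $\ell=\ln(2/\gamma)$ and
\[
L^*=\inf_{A,U}\ \frac1n\sqrt{2\ell\sum_t\frac{1-U(c_t)}{A(c_t)}}+\frac1n\sum_tU(c_t).
\]
The infimum is over $A,U$ with values in $[0,1]$ such that $(1-U)A$ is a rule with total payment at most $B$. This is the program of~\cite{CZ}, with a smaller coefficient on the first term.

\begin{corollary}\label{cor:ci}
Let $0<\theta\le\frac14$ and $2C\ln^3n\le B\le n$. There is a truthful, individually rational, budget feasible mechanism that, on every sequence, outputs an interval that contains $\bar z$ with probability at least $1-\gamma$ and has length at most $(1+O(\theta+\delta))L^*+O(\ell/(\theta B))$.
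\end{corollary}

The proof is in Appendix~\ref{app:main}.

\subsection{Actual Correlation}\label{sec:actual}

The variance now depends on prediction errors, which the analyst sees only when she buys. Fix $\eps\in(0,\frac1{20}]$, an integer $N\ge n$, and a finite class $H$ that contains the constant $\frac12$. We assume
\begin{equation}\label{eq:large}
20\,\eps^{-4}D\ln n\le B\le n,\qquad\text{where }D=3\eps^{-1}\ln n\,\ln(N+2)+\ln|H|.
\end{equation}
Let $a_0=\eps b$. An \emph{expert} is a pair $e=(A,h)$, where $h\in H$ and $A$ is a grid rule with values in $\{\min(1,a_0(1+\eps)^j):j\ge0\}$. For a multiplier $\lambda$, its loss and its observable loss estimate are
\begin{align*}
\ell_t^\lambda(e)&=(z_t-h(c_t))^2r(A(c_t))+\lambda\pi_A(c_t),\\
\widehat\ell_t^{\,\lambda}(e)&=\frac{\chi_t}{A_t(c_t)}(z_t-h(c_t))^2r(A(c_t))+\lambda\pi_A(c_t).
\end{align*}

Time is divided into blocks $I_1,\dots,I_k$, and block $j$ has a fixed multiplier $\lambda_j$. In each round of block $j$, expert $e$ has probability proportional to
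\[
\exp\Big(-\frac{\eps}{a_0^{-2}+\lambda_j}\sum_{u\in I_j,\,u<t}\widehat\ell_u^{\,\lambda_j}(e)\Big).
\]
Writing $\langle\cdot\rangle_t$ for the average under these probabilities, the analyst uses
\begin{equation}\label{eq:mix}
A_t=\langle A\rangle_t,\qquad h_t(c)=\frac{\langle r(A(c))\,h(c)\rangle_t}{\langle r(A(c))\rangle_t},
\end{equation}
with $h_t(c)=\frac12$ if the denominator is zero. Let $S_j=\sum_{t\in I_j}s_t$.

\paragraph{Mechanism 2.} Set $\beta=(1-8\eps)b$, $Q=\eps^2B/(5\ln n)$ and $\lambda_1=\eps/Q$.
\begin{enumerate}
\item In each round, use \eqref{eq:mix}.
\item End block $j$ as soon as $S_j+\beta|I_j|\ge Q$, or after round $n$.
\item Then set $\lambda_{j+1}=\lambda_j(1+\eps y_j/Q)$, where $y_j=S_j-\beta|I_j|-\eps Q$.
\end{enumerate}
Output \eqref{eq:est}. For fixed $h$, the loss is a sum of terms that each involve the value of $A$ at one grid point. Dynamic programming therefore computes \eqref{eq:mix} in time polynomial in $N$, $1/\eps$ and $|H|$.

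\begin{theorem}\label{thm:actual}
Assume \eqref{eq:large}, and let $B'=(1-13\eps)B$ and $\Delta=32D\ln n/(\eps^5B^2)$. Mechanism 2 is admissible and budget feasible. Moreover:
\begin{enumerate}
\item In random order, $\Var(T)\le(1+\eps)V_H(B')+\Delta$ for every population.
\item In every order, $\Var(T)\le(1+\eps)\Vwc(B')+\Delta$.
\end{enumerate}
\end{theorem}

By \eqref{eq:scale}, replacing $B'$ with $B$ costs a factor $1+O(\eps)$ and an additive $O(\eps/n)$. The term $\Delta$ is of second order, since variances are typically of order $1/B$.

Letting $H$ grow gives optimality among all mechanisms. For a joint distribution $\mathcal D$ of $(c,z)$, with $\sigma^2(c)=\Var(z\mid c)$, define
\[
V^*(\mathcal D,b)=\inf\big\{\E[\sigma^2(c)\,r(A(c))] : A\text{ is a rule},\ \E\,\pi_A(c)\le b\big\}.
\]

\begin{theorem}\label{thm:eff}
Fix $b\in(0,1]$, and let the individuals be i.i.d.\ from an arbitrary distribution $\mathcal D$ on $[0,1]^2$.
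\begin{enumerate}
\item For every $n$, every admissible mechanism with expected payment at most $nb$ under $\mathcal D$ has $n\,\E(T-\bar z)^2\ge V^*(\mathcal D,b)$. The mechanism may depend on $\mathcal D$.
\item Mechanism 2, with parameters that depend only on $n$ and $b$, has $n\,\E(T-\bar z)^2\to V^*(\mathcal D,b)$.
\end{enumerate}
\end{theorem}

The gain over the worst case can be unbounded. For example, $V^*=0$ whenever the data are a function of the cost. Both theorems are proved in Appendix~\ref{app:actual}.

\subsection{Actual Correlation in Arbitrary Order}

The two improvements cannot be combined for free. An adversary can hide the number of people whose data are hard to predict, and the analyst must then hedge over its order of magnitude.

\begin{theorem}\label{thm:log}
\begin{enumerate}
\item Assume \eqref{eq:large} with $\eps=1/(200\log_2B)$. Some admissible, budget feasible mechanism has, in every order,
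\[
\Var(T)\le400\log_2B\,\big(V_H(B)+1/n\big)+16D/(\eps^3B^2).
\]
\item Let $B=2^{4J}$ for an integer $J\ge2$, and let $N=n=B^2$ and $H=\{\frac12\}$. If an admissible, budget feasible mechanism has $\Var(T)\le\rho\,(V_H(B)+B^{-3/2})$ on every sequence, where $\rho\ge1$, then $\rho\ge(\log_2B)/64$.
\end{enumerate}
\end{theorem}

In the setting of the second part, the additive terms of the first part are $o(B^{-3/2})$, so the two bounds match. The proofs are in Appendices~\ref{app:actual} and~\ref{app:lower}.

\section{Discussions}\label{sec:disc}

Theorem~\ref{thm:main} bounds $\sum_t1/A_t(c_t)$ deterministically and never looks at the data. It can therefore supply the sampling probabilities for other importance-weighted procedures whose error is controlled by this sum, such as the online learners of~\cite{ACHW}.

Our mechanisms need a budget that is at least polylogarithmic in $n$. We do not know whether this condition, or the logarithmic factor in $\delta$, is necessary. We have not optimized the dependence of $\Delta$ on $\eps$, and our lower bounds concern unbiased estimators only. Finally, Mechanism 2 benefits from the fact that costs reveal something about data. Individuals who value privacy may object to this, and that question from~\cite{CZ} lies outside our model.

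\appendix

\section{Proof of Theorem~\ref{thm:cert}}\label{app:cert}

If $p\le\beta$, take $g=0$ and let $A_\lambda$ be the indicator of $[0,p]$. From now on assume $p>\beta$, and write $W=W(F,\beta)$.

\subsection{The Optimal Rule}

We first recover the known optimum in the form we need. Let $\Gamma$ be the lower convex hull of $(0,0)$ and the points $(F(c),cF(c))$ for $c$ in the support, where $F(c)$ is the mass of $[0,c]$. Write its vertices as $(0,0)$ and $(q_j,q_jp_j)$, with $p_1<\dots<p_k=p$. Put $q_0=0$ and $f_j=q_j-q_{j-1}$. The slopes $\phi_1<\dots<\phi_k$ are the ironed virtual costs. They satisfy $\phi_1=p_1$ and
\begin{equation}\label{eq:hull}
\sum_{i\le j}f_i\phi_i=q_jp_j .
\end{equation}
The \emph{cells} are $[0,p_1]$ and $(p_{j-1},p_j]$ for $j\ge2$. Consider a rule with value $a_j$ on cell $j$ and value zero beyond $p$. On cell $j$ it pays $p_ja_j+u_j$, where $u_j=\sum_{i>j}(p_i-p_{i-1})a_i$. Its mean payment is $\sum_jf_j\phi_ja_j$.

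By continuity, there is $\lambda_0>0$ for which $a_j=\min\{1,(\lambda_0\phi_j)^{-1/2}\}$ has mean payment $\beta$. Multiplying all costs and $\beta$ by $\lambda_0$ does not affect the statement, so we take $\lambda_0=1$. Put $y_j=1/a_j=\max\{1,\sqrt{\phi_j}\}$.

This rule is optimal. Let $A$ be any rule, and let $\alpha(q)$ be its value at the $q$-quantile of $F$. For each level $u\in(0,1)$, the set $\{A>u\}$ is an initial interval, with right endpoint $p(u)$ and mass $q(u)$. Then
\[
\E_F\pi_A=\int_0^1p(u)q(u)\,du\ge\int_0^1\Gamma(q(u))\,du=\int_0^1\Gamma'(q)\alpha(q)\,dq .
\]
Since $a_j$ minimizes $r(a)+\phi_ja$ over $[0,1]$, we get $\E_F[r(A)+\pi_A]\ge\sum_jf_jr(a_j)+\beta$. Hence $W=\sum_jf_jy_j-1$.

\subsection{The Certificate}

Let $g$ take the value
\[
g_j=y_j-1+p_ja_j+u_j-\beta
\]
on cell $j$. Then $\E_Fg=W$. Payments are non-increasing with mean $\beta$, so $g_1\ge0$. By \eqref{eq:hull}, $p_j\le\phi_j\le y_j^2$. Therefore
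\[
g_j-g_{j-1}=(y_j-y_{j-1})\Big(1-\frac{p_{j-1}}{y_{j-1}y_j}\Big)\in[0,\,y_j-y_{j-1}].
\]
So $g$ is non-decreasing, and $g_j\le g_1+y_j\le W+y_j$.

Let $Y=1+W$. We have $\sum_jf_jy_j^2\le1+p$ by \eqref{eq:hull}. Also $\beta=\sum_jf_j\phi_ja_j\le Y$, and the constant rule $\beta/p$ on $[0,p]$ shows that $Y\le p/\beta$. Thus
\[
\E_Fg^2\le2W^2+2+2p\le2Y^2+2pY/\beta\le4pY/\beta .
\]
This proves the first part.

\subsection{The Invariant}

Define
\[
m_j=\frac1{q_j}\sum_{i\le j}f_i\phi_ia_i,\qquad d_1=a_1,\qquad d_j=\frac{m_j-m_{j-1}}{p_j-p_{j-1}}\quad(j\ge2).
\]
Note that $m_k=\beta$.

\begin{lemma}\label{lem:slope}
For every $j$, we have $0\le d_j\le a_j$ and $m_j-p_jd_j=y_j^2(a_j-d_j)$.
\end{lemma}

\begin{proof}
For $j=1$ both sides of the identity are zero. For $j\ge2$, the definitions give
\[
q_{j-1}(m_j-m_{j-1})=f_j(\phi_ja_j-m_j),\qquad q_{j-1}(p_j-p_{j-1})=f_j(\phi_j-p_j).
\]
Hence $\phi_j>p_j$ and $d_j(\phi_j-p_j)=\phi_ja_j-m_j$. The sequence $\phi_ia_i=\min\{\phi_i,\sqrt{\phi_i}\}$ is non-decreasing, so $d_j\ge0$. The sequence $a_i$ is non-increasing, so \eqref{eq:hull} gives $m_j\ge a_jp_j$, and thus $d_j\le a_j$.

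Rearranging gives $m_j-p_jd_j=\phi_j(a_j-d_j)$. If $\phi_j\ge1$, then $\phi_j=y_j^2$. Otherwise $a_i=1$ for all $i\le j$, so $m_j=p_j$ and $d_j=a_j=1$, and both sides are zero.
\end{proof}

Fix $\lambda>0$, and let $\xi_j=\lambda/(a_j+(\lambda-1)d_j)$. The denominator is positive by Lemma~\ref{lem:slope}. Using the identity in that lemma and $a_jy_j=1$, we compute
\begin{align}
y_j+p_ja_j+(\lambda-1)m_j-\Big(\xi_j+\frac{\lambda p_j}{\xi_j}\Big)
&=(\lambda-1)y_j^2(a_j-d_j)-\frac{(\lambda-1)y_j(a_j-d_j)}{a_j+(\lambda-1)d_j}\notag\\
&=\frac{(\lambda-1)^2y_j^2\,d_j(a_j-d_j)}{a_j+(\lambda-1)d_j}\ \ge\ 0.\label{eq:key}
\end{align}

\subsection{Construction of $A_\lambda$}

We give $A_\lambda$ the value $1/x_j$ on cell $j$, choosing $x_k,\dots,x_1$ in this order. Let
\[
u_j'=\sum_{i>j}\frac{p_i-p_{i-1}}{x_i},\qquad Z_j=\lambda(\beta-u_j')-(\beta-u_j).
\]
Both depend only on values that are already chosen. Equality in \eqref{eq:cert} on cell $j$ reads
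\begin{equation}\label{eq:root}
x_j+\lambda p_j/x_j=y_j+p_ja_j+Z_j .
\end{equation}

We maintain the invariant $Z_j\ge(\lambda-1)m_j$, which holds with equality for $j=k$. Suppose it holds for $j$. By \eqref{eq:key}, the left side of \eqref{eq:root} is at most the right side at $\xi_j$, and it tends to infinity as $x_j$ does. So \eqref{eq:root} has a largest positive root $x_j$, and $x_j\ge\max\{\xi_j,\sqrt{\lambda p_j}\}$. It follows that $\lambda/x_j-a_j\le(\lambda-1)d_j$. For $j\ge2$ this gives
\[
Z_{j-1}=Z_j-(p_j-p_{j-1})(\lambda/x_j-a_j)\ge(\lambda-1)m_j-(\lambda-1)(m_j-m_{j-1})=(\lambda-1)m_{j-1}.
\]

It remains to check that $A_\lambda$ is a rule. The function
\[
x\mapsto x-1+\lambda(p_{j-1}/x+u'_{j-1}-\beta)
\]
is strictly increasing for $x\ge\sqrt{\lambda p_{j-1}}$, a range that contains $x_{j-1}$ and $x_j$. Its values at these two points are $g_{j-1}$ and $g_j$. Since $g_{j-1}\le g_j$, we get $x_{j-1}\le x_j$. Finally, $x_1\ge\xi_1=y_1\ge1$. Thus $A_\lambda$ is non-increasing and at most $1$. \qed

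\section{Proofs for Arbitrary Order}\label{app:main}

\subsection{Proof of Theorem~\ref{thm:main}}

Write $W=W(F,b)$. For large $C$ we have $\eps\le\frac1{20}$, $\eps\le\delta\le1$ and $\eps^2B\ge1$. In particular, $1/n\le\eps b$.

\paragraph{Learning the certificate.} We claim that
\begin{equation}\label{eq:ftrl}
\sum_tg_t(c_t)\le\Psi_n(g^*)\qquad\text{for every }g^*\in G.
\end{equation}
Fix $t$. Let $w_i^t$ be the increments of $g_t$, and let $\kappa_i=2\sqrt{1+\nu_{t-1,i}}\ge2$. Put $K(w,w')=w\ln(w/w')-w+w'\ge0$. First-order optimality of $g_t$ gives, for every $g\in G$ with increments $w_i$,
\[
\Psi_{t-1}(g)\ge\Psi_{t-1}(g_t)+\sum_i\kappa_iK(w_i,w_i^t).
\]
In passing from $\Psi_{t-1}$ to $\Psi_t$, only the coordinates with $i/n\le\up{c_t}$ change. Each of these terms grows by at least $w_i(1+1/\kappa_i)$, because $\ln(en^2w_i)\ge1$ and $2(\sqrt{2+\nu}-\sqrt{1+\nu})\ge1/(2\sqrt{1+\nu})$. For $\kappa\ge2$,
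\[
\min_{w>0}\big\{\kappa K(w,w')+(1+1/\kappa)w\big\}=\kappa w'\big(1-e^{-1/\kappa-1/\kappa^2}\big)\ge w'.
\]
Here we used the inequality
\begin{equation}\label{eq:log}
\ln(1+x)\ge x-x^2\qquad(|x|\le\tfrac12).
\end{equation}
Summing over coordinates gives $\min_G\Psi_t\ge\min_G\Psi_{t-1}+g_t(c_t)$. Since $\Psi_0\ge0$ on $G$, the claim follows.

\paragraph{The comparator.} Let $\widetilde F$ be the empirical distribution of the $n+1$ numbers $\up{c_1},\dots,\up{c_n},1$. List them as $c^{(1)}\ge\dots\ge c^{(n+1)}$. Let $Y=1+W(\widetilde F,\beta)\le1/\beta$.

Take a certificate for $(\widetilde F,\beta)$ and add $n^{-2}$ to each increment. The result $g^*$ lies in $G$, because the rules of Theorem~\ref{thm:cert} are grid rules here. That theorem also gives
\[
\sum_tg^*(c_t)\le(n+1)(Y-1)+2,\qquad\sum_jg^*(c^{(j)})^2=O(nY/\beta).
\]
In particular, the increments $w_i^*$ are at most $n^{O(1)}$, so $\ln(en^2w_i^*)=O(\ln n)$.

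The number of indices $j$ with $c^{(j)}\ge i/n$ is exactly $1+\nu_{n,i}$. By Cauchy--Schwarz,
\[
\sum_iw_i^*\sqrt{1+\nu_{n,i}}=\sum_jg^*(c^{(j)})\big(\sqrt j-\sqrt{j-1}\big)\le\sum_j\frac{g^*(c^{(j)})}{\sqrt j}=O\Big(\sqrt{\frac{nY\ln n}\beta}\Big).
\]
Since $\beta\ge b/2$ and $Y\ge1$, we have $\sqrt{nY/\beta}\le nY\sqrt{2/B}$. Also $\sum_iw_i^*\nu_{n,i}=\sum_tg^*(c_t)$. Therefore
\[
\Psi_n(g^*)\le(1+O(\delta))(n+1)Y-n.
\]

We now bound $Y$. By Corollary~\ref{cor:concave}, some rule $A$ on $[0,1]$ has mean payment at most $(1+\eps)b$ on the $n$ rounded costs, and mean $r(A)$ at most $W$. The rule $(1-7\eps)A+\eps b$ has mean payment at most $\beta$ on these costs. The same holds under $\widetilde F$, since a person of cost $1$ receives the smallest expected payment. Hence
\[
(n+1)Y\le\frac{n(1+W)}{1-7\eps}+\frac1{\eps b}\le(1+O(\eps))\,n(1+W).
\]
Together with \eqref{eq:ftrl}, this yields
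\begin{equation}\label{eq:gsum}
\sum_tg_t(c_t)\le nW+O(\delta)\,n(1+W).
\end{equation}

\paragraph{Variance and budget.} Let $\eta_t=\lambda_t/\Phi_{t-1}\le\eps$, so that $\Phi_t=\Phi_{t-1}(1+\eta_t(s_t-\beta))$. Then $\Phi_t>0$ and $|\ln\Phi_t|\le2\eps t$. Thus $\eps\Phi_{t-1}$ stays within the range of $\Lambda$, and $\eta_t\ge\eps/(1+\eps)$. Summing \eqref{eq:cert} over the rounds gives
\[
\sum_tr(A_t(c_t))+\Phi_n-1\le\sum_tg_t(c_t).
\]
By \eqref{eq:gsum}, and since $\delta n\ge1$, this proves the bound on $\sum_tr(A_t(c_t))$.

It also gives $\Phi_n=O(n^2/B)$, because $1+W\le1/b$. For large $C$ we thus have $\Phi_n\le n^2$. By \eqref{eq:log} and $(s_t-\beta)^2\le s_t+\beta$,
\[
2\eps^2B=2\ln n\ge\ln\Phi_n\ge\eps\Big((1-2\eps)\sum_ts_t-(1+\eps)\beta n\Big).
\]
Since $(1+\eps)(1-5\eps)+2\eps\le1-2\eps$, we conclude that $\sum_ts_t\le B$.

Every $A_t$ is positive on $[0,1]$ by \eqref{eq:cert}, so the mechanism is admissible. The variance bound follows from \eqref{eq:var}. If $\sum_tc_t\ge2B$, then $W\ge1$ by Corollary~\ref{cor:concave}, and so $1/n\le4\Vwc(B)$. \qed

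\subsection{Proof of Corollary~\ref{cor:ci}}

Compute the rules $A_t$ of Mechanism 1 for budget $(1-\theta)B$, and use $A_t'=\min\{1,A_t+\theta b\}$. This is budget feasible. Let $R=\sum_tr(A_t'(c_t))$, which the analyst observes.

For a fixed sequence, $n(T-\bar z)$ is a sum of independent centered terms. They are bounded by $1/(2\theta b)$ and have total variance at most $R/4$. By Bernstein's inequality, the interval centered at $T$ with length $\sqrt{2\ell R}/n+2\ell/(3\theta B)$ has the required coverage.

Let $(A,U)$ be feasible for $L^*$. The rule $a=(1-2\theta)(1-U)A+\theta b$ on $[0,1]$ is feasible for budget $(1-\theta)B$. By Cauchy--Schwarz,
\[
\frac1a\le\frac{1-U}{(1-2\theta)A}+\frac{U^2}{\theta b}.
\]
Put $X=\sum_t(1-U(c_t))/A(c_t)$ and $\bar U=\frac1n\sum_tU(c_t)$. Theorem~\ref{thm:main} gives
\[
R\le(1+O(\delta+\theta))X+O\big(n\bar U/(\theta b)\big).
\]
The second term adds at most $O\big(\sqrt{\ell\bar U/(\theta B)}\big)\le\bar U+O(\ell/(\theta B))$ to the length. \qed

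\section{Proofs for the Actual Correlation}\label{app:actual}

\subsection{Regret within Blocks}

By \eqref{eq:large}, $a_0\ge1/n$. Expert rules therefore take at most $3\eps^{-1}\ln n$ values. Such a rule is determined by one threshold for each value, so there are at most $e^D$ experts.

For a grid rule $A$, let $\widetilde A$ be obtained by rounding each value up to the nearest permitted one. On $[0,1]$,
\begin{equation}\label{eq:round}
r(\widetilde A)\le r(A),\qquad\pi_{\widetilde A}\le(1+\eps)\pi_A+\eps b.
\end{equation}

\begin{lemma}\label{lem:hedge}
Fix a sequence, and let $e_\lambda$ be an expert for each $\lambda>0$. Suppose that block boundaries and multipliers are determined by the past. Then
\[
\E\Big[\sum_tv_t+\sum_j\lambda_jS_j\Big]\le\E\sum_j\Big[(1+\eps)\sum_{t\in I_j}\ell_t^{\lambda_j}(e_{\lambda_j})+\frac{2D}\eps\big(a_0^{-2}+\lambda_j\big)\Big].
\]
\end{lemma}

\begin{proof}
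In block $j$ the loss estimates lie in $[0,M]$, where $M=a_0^{-2}+\lambda_j$. For every loss sequence in this range and every expert $e$, exponential weights with rate $\eps/M$ satisfy~\cite{FS}
\[
\sum_t\langle\widehat\ell_t\rangle_t\le\frac{\eps\sum_t\widehat\ell_t(e)+MD}{1-e^{-\eps}}\le(1+\eps)\sum_t\widehat\ell_t(e)+\frac{2MD}\eps .
\]
Apply this in each block with $e=e_{\lambda_j}$, sum over blocks, and take expectations. The multiplier, the weights and the comparator of round $t$ are determined by the past, so each $\widehat\ell_t$ can be replaced by $\ell_t$.

Finally, $\langle\pi_A(c_t)\rangle_t=s_t$ by linearity. Applying Jensen's inequality twice, with all functions evaluated at $c_t$, gives
\[
\langle(z_t-h)^2r(A)\rangle_t\ge(z_t-h_t)^2\langle r(A)\rangle_t\ge(z_t-h_t)^2r(A_t)=v_t.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:actual}}

Since $A_t\ge a_0$, the mechanism is admissible. By \eqref{eq:large}, $Q\ge4D/\eps^2\ge20$. Each block has $S_j+\beta|I_j|\le Q+2$, so $|y_j|\le1.2Q$ and all multipliers are positive. With $S=\sum_ts_t$, the stopping rule gives
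\begin{equation}\label{eq:blocks}
k\le1+(S+\beta n)/Q .
\end{equation}

Fix a sequence. Suppose we have experts $e_\lambda$ and numbers $\gamma_t$ such that, for every $\lambda>0$ and every interval $I$ of rounds,
\begin{equation}\label{eq:cond}
\sum_{t\in I}\big((1+\eps)\ell_t^\lambda(e_\lambda)-\lambda\beta\big)\le\sum_{t\in I}\gamma_t+\lambda\eps Q/2 .
\end{equation}
The update rule telescopes: $\sum_j\lambda_jy_j=\lambda_{k+1}/\lambda_1-1$. Since $2D/\eps\le\eps Q/2$, Lemma~\ref{lem:hedge} gives
\begin{equation}\label{eq:master}
\E\sum_tv_t+\E\,\frac{\lambda_{k+1}}{\lambda_1}\le1+\sum_t\gamma_t+\frac{2D}{\eps a_0^2}\,\E k .
\end{equation}
We apply this inequality three times.

\paragraph{Budget feasibility.} The expert with $A\equiv a_0$ and $h\equiv\frac12$ satisfies \eqref{eq:cond} with $\gamma_t=2/a_0$. Using $k\le n$, $a_0\ge1/n$ and $2D/\eps\le n$, we obtain
\[
\E[\lambda_{k+1}/\lambda_1]\le1+2n^2+n^4\le n^5.
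\]
On the other hand, \eqref{eq:log} and \eqref{eq:blocks} give
\[
\frac Q\eps\ln\frac{\lambda_{k+1}}{\lambda_1}\ge S-\beta n-3\eps Qk\ge(1-3\eps)S-(1+3\eps)\beta n-3\eps Q .
\]
By Jensen's inequality, the expectation of the left side is at most $(Q/\eps)\,5\ln n=\eps B$. Since $3Q\le B$,
\[
(1-3\eps)\E S\le\big((1+3\eps)(1-8\eps)+2\eps\big)B\le(1-3\eps)B.
\]
Thus $\E S\le B$ on every sequence. Now \eqref{eq:blocks} gives $\E k\le3B/Q$. By \eqref{eq:master}, condition \eqref{eq:cond} therefore implies
\begin{equation}\label{eq:final}
\Var(T)\le\frac1{n^2}\sum_t\gamma_t+\frac{31D\ln n}{\eps^5B^2}.
\end{equation}

\paragraph{Arbitrary order.} Let $g$ be a certificate for the rounded costs $\up{c_t}$ with per-person budget $(1-12\eps)b$. Since $1/N\le\eps b$, Corollary~\ref{cor:concave} gives $\sum_tg(\up{c_t})\le4n^2\Vwc(B')$.

Let $e_\lambda=(\widetilde A,\frac12)$, where $A$ is the rule of Theorem~\ref{thm:cert} for the multiplier $4(1+\eps)\lambda$. By \eqref{eq:round} and \eqref{eq:cert},
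\[
(1+\eps)\ell_t^\lambda(e_\lambda)-\lambda\beta\le\frac{1+\eps}4g(\up{c_t})+\lambda b\big[(1+\eps)^2(1-12\eps)+(1+\eps)\eps-(1-8\eps)\big].
\]
The bracket is negative. So \eqref{eq:cond} holds with $\gamma_t=(1+\eps)g(\up{c_t})/4$, and \eqref{eq:final} proves the second claim.

\paragraph{Random order.} Let $(A,h)$ be feasible for $V_H(B')$, and take $e_\lambda=(\widetilde A,h)$ for all $\lambda$. The numbers $\pi_{\widetilde A}(c_t)\in[0,1]$ have population mean at most $\beta_0=(1+\eps)(1-13\eps)b+\eps b$. For $\eps\le\frac1{20}$ we have $(1+\eps)^2\beta_0\le\beta$.

Sampling without replacement has a moment generating function no larger than sampling with replacement~\cite[Theorem 4]{Hoeffding}. Chernoff's bound with parameter $\ln(1+\eps)\ge\eps/2$ thus gives, for each interval $I$,
\[
\Pr\Big[\sum_{t\in I}\pi_{\widetilde A}(c_t)>(1+\eps)\beta_0|I|+\frac{8\ln n}\eps\Big]\le n^{-4}.
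\]
With probability at least $1-n^{-2}$, no interval has this property. On such an order \eqref{eq:cond} holds with $\gamma_t=(1+\eps)(z_t-h(c_t))^2r(A(c_t))$, because $\eps Q/2\ge2D/\eps\ge9\eps^{-1}\ln n$. We apply \eqref{eq:final} to these orders. On any other order the variance is at most $1/(na_0)\le1$, so those orders contribute at most $n^{-2}\le B^{-2}$. Taking the infimum over $(A,h)$ proves the first claim. \qed

\subsection{Proof of Theorem~\ref{thm:eff}}

For the first part, the rule $\bar A=\frac1n\sum_t\bar A_t$ has $\E\pi_{\bar A}\le b$ by Lemma~\ref{lem:gj}. The same lemma and the convexity of $r$ give $n\,\E(T-\bar z)^2\ge\E[\sigma^2r(\bar A)]\ge V^*(\mathcal D,b)$.

For the second part, take $N=n$ and $\eps=n^{-1/10}$. Let $d$ be the largest power of two with $d\le n^{1/10}$. Let $H$ consist of the functions that are constant on $d$ equal subintervals of $[0,1]$ and take values in $\{0,1/d,\dots,1\}$. Then \eqref{eq:large} holds for large $n$, and $n\Delta\to0$. Conditionally on the unordered sample, the order is uniform. By Theorem~\ref{thm:actual}, it suffices to show that $\limsup_nn\,\E V_H(B')\le V^*(\mathcal D,b)$.

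Let $A$ be a rule on $[0,1]$ with $\E\pi_A\le b$. Fix $\theta\in(0,\frac12)$ and put $A'=(1-2\theta)A+\theta b$. Then $\E\pi_{A'}\le(1-\theta)b$ and $r(A')\le(r(A)+2\theta)/(1-2\theta)$.

The rule $A'$ is a mixture of indicators of intervals $[0,p]$ and $[0,p)$. Replace each by a closed interval that ends on the grid, rounding $p$ up in the first case and strictly down in the second. Empty intervals stay empty. This gives grid rules $A_n'\ge\theta b$ that converge pointwise to $A'$.

By dominated convergence and Chebyshev's inequality, $A_n'$ is feasible for budget $B'$ with probability tending to one. On the remaining event, a constant rule shows that $nV_H(B')=O(1/b)$. Let $\mu(c)=\E[z\mid c]$. For any $h$ that belongs to $H$ for all large $n$, we obtain
\[
\limsup_nn\,\E V_H(B')\le\E[(z-h(c))^2r(A'(c))]\le\E[\sigma^2r(A')]+\frac{\E(\mu-h)^2}{\theta b}.
\]
Such functions $h$ approximate every continuous $[0,1]$-valued function uniformly, so they approximate $\mu$ in $L^2$ for any cost distribution. Let $h\to\mu$, then let $\theta\to0$, and take the infimum over $A$. \qed

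\subsection{Proof of Theorem~\ref{thm:log}, First Part}

We use the experts and the rule \eqref{eq:mix} with a different schedule. Set $Q=B/(4\log_2B)=50\eps B$ and $\lambda_1=16D/(\eps a_0^2Q)$. End a block as soon as $S_j\ge Q$, and then double the multiplier.

Let $(A,h)$ be feasible for $V_H(B)$, and let $A'$ be the rounding of $\eps A$. We use the expert $(A',h)$ in every block. Its total prediction loss $X=\sum_t(z_t-h(c_t))^2r(A'(c_t))$ is at most $n/a_0$. By \eqref{eq:round} and \eqref{eq:large},
\[
(1+\eps)\sum_t\pi_{A'}(c_t)\le3\eps B\le\frac Q{16},\qquad\frac{2D}\eps\le\frac Q{16},\qquad\frac{2D}{\eps a_0^2}\le\frac{\lambda_jQ}8 .
\]
Hence the right side of Lemma~\ref{lem:hedge} is at most $2X+\E\sum_j\lambda_jQ/4\le2X+Q\,\E\lambda_k/2$. On the left side, $\sum_j\lambda_jS_j\ge(\lambda_k-\lambda_1)Q$. Therefore
\[
\E\sum_tv_t+\frac Q2\,\E\lambda_k\le2X+\lambda_1Q .
\]
This gives $\E\lambda_k/\lambda_1\le2+\eps^2B/(4D)\le B$. By Jensen's inequality $\E k\le1+\log_2B$, so the expected payment is at most $(Q+1)(1+\log_2B)\le B$.

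Finally, $X\le\eps^{-1}\big(\sum_t(z_t-h(c_t))^2r(A(c_t))+n\big)$ and $\lambda_1Q/n^2=16D/(\eps^3B^2)$. The variance bound follows. \qed

\section{Proofs of the Lower Bounds}\label{app:lower}

\subsection{Proof of Lemma~\ref{lem:gj}}

The history before round $t$ is independent of $(c_t,z_t)$. So the payment bound follows from Myerson's lemma and the linearity of $\pi$, and $\Pr[\chi_t=1\mid c_t,z_t]=\bar A_t(c_t)$.

We may assume that $T$ is square integrable. Write $a_t=\bar A_t(c_t)$, $\sigma_t^2=\sigma_t^2(c_t)$ and $e_t=z_t-\E[z_t\mid c_t]$. For $L>0$ let $u_t=\min\{1/a_t,L\}$, and define
\[
Y=\frac1n\sum_te_tu_t(\chi_t-a_t).
\]
Neither $\chi_t$ nor any earlier term depends on $z_t$. The terms are therefore orthogonal, and
\[
\E Y^2=n^{-2}\sum_t\E[\sigma_t^2u_t^2a_t(1-a_t)].
\]

By unbiasedness, $T-\bar z$ is orthogonal to every bounded function of the costs and data. Hence
\[
\E[(T-\bar z)e_tu_t(\chi_t-a_t)]=\E[(\bar z-T)e_tu_t(1-\chi_t)]=\tfrac1n\E[\sigma_t^2u_t(1-a_t)].
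\]
The last equality holds because $T(1-\chi_t)$ does not depend on $z_t$, while $\bar z$ depends on it only through the term $e_t/n$. We conclude that
\[
\E(T-\bar z)^2\ge2\,\E[(T-\bar z)Y]-\E Y^2=\frac1{n^2}\sum_t\E\big[\sigma_t^2(1-a_t)(2u_t-u_t^2a_t)\big].
\]
Letting $L\to\infty$ and using monotone convergence completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:rate}}

Let $\theta=B^{-1/2}\le\frac12$, and suppose that the ratio is below $1+\theta/10$ on every sequence with total cost at least $2B$. Let the data be independent fair bits. By Lemma~\ref{lem:gj}, on each such cost sequence the purchase probabilities $a_t$ satisfy
\[
\sum_tr(a_t)<(1+\theta/10)\,nW(F,b).
\]

In sequence $0$, all costs equal $2b$, so $W=1$. Sequence $t$ is the same except that $c_t=1$. For sequence $t$, consider the rule equal to $(1-\theta)/2$ on $[0,2b]$ plus the constant $\theta b$ on $[0,1]$. It is feasible and shows that $W\le1+5\theta$.

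On sequence $t$, every purchase costs at least $2b$, so $\sum_ua_u\le n/2$. By convexity, $\sum_{u\ne t}r(a_u)\ge n-3$. Therefore $\alpha_t=\bar A_t(1)$ satisfies
\[
1/\alpha_t\le n(1+\theta)(1+5\theta)-n+4\le10n\theta .
\]

The histories before round $t$ have the same distribution on sequences $t$ and $0$, so $\alpha_t$ is the same on both. On sequence $0$, round $t$ thus costs at least $2ba_t+(1-2b)\alpha_t\ge2ba_t+1/(20n\theta)$. The budget forces $\sum_ta_t\le(1-\theta/20)\,n/2$. By convexity, $\sum_tr(a_t)\ge n(1+\theta/10)$, which is a contradiction. \qed

\subsection{Proof of Theorem~\ref{thm:log}, Second Part}

In instance $k$, the first $k$ people have cost $\frac12$ and independent fair bits as data. The others have cost $1$ and data $\frac12$. We use $k=n/2^i$ for $0\le i<J$, so that $k\ge2nB^{-1/4}\ge2B$.

The rule equal to $2B/k$ on $[0,\frac12]$ and zero elsewhere shows that $V_H(B)\le k^2/(8Bn^2)$. Also $B^{-3/2}\le k^2/(4Bn^2)$.

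Let $a_t$ be the probability of buying from person $t$ in instance $n$. It is the same in every instance with $k\ge t$. By Lemma~\ref{lem:gj},
\[
\sum_{t\le k}\frac1{a_t}\le\frac{3\rho k^2}{2B}+k\le\frac{2\rho k^2}B .
\]
Cauchy--Schwarz then gives $\sum_{k/2<t\le k}a_t\ge B/(8\rho)$. These $J$ ranges are disjoint, and budget feasibility in instance $n$ requires $\sum_ta_t\le2B$. Hence $\rho\ge J/16=(\log_2B)/64$. \qed

\end{document}
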